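\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mso}{\textsc{mso}}
\newcommand{\set}[1]{\{#1\}}

\begin{document}
\title{Exponential loops and the limits of the polyregular theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polyregular function can be defined either by logic or by a bounded nest of loops over input positions. This paper studies what happens when positions are replaced by sets of positions. The logical definition then gives the \emph{expregular functions}. We prove that:
\begin{enumerate}
\item logic is stronger than loops. Some expregular function is not computed by any bounded nest of lexicographic loops, even if each loop may rank its digits in an arbitrary \mso{} definable way;
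\item for a finitely generated linear group $G$, equivalence of expregular functions with outputs evaluated in $G$ is decidable if and only if $G$ is virtually nilpotent;
\item equivalence is undecidable for polyregular functions with coin flips, already for two pebbles and one output letter.
\end{enumerate}
The first result confirms a separation suspected by Filiot, Lhote and Reynier. It also gives an automatic $\omega$-word outside B\'ar\'any's hierarchy. Equivalence with outputs compared as strings is not settled here.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

String-to-string functions definable in monadic second-order logic (\mso) fall into three classes, according to how an output position is represented.
\begin{enumerate}
\item {\bf Regular functions.} An output position is an input position, together with a bounded amount of extra information. These are the functions of two-way transducers~\cite{EH01}.
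\item {\bf Polyregular functions.} An output position is a tuple of input positions. Boja\'nczyk~\cite{Boj18} described this class in four ways, including pebble transducers and programs with nested {\tt for} loops. The logical description was added in~\cite{BKL19}.
\item {\bf Expregular functions.} An output position is a colouring of the input. Colcombet, Lhote and Ohlmann~\cite{CLO26} found two machine models for this class, and proved that preimages of regular languages are regular.
\end{enumerate}
Two themes of~\cite{Boj18} are the description of functions by nested loops, and the equivalence problem. We study both for the third class.

The loops appropriate to exponential growth were introduced by Filiot, Lhote and Reynier~\cite{FLR25}. Such a loop runs through all colourings of the input in lexicographic order, and nesting these loops gives the \emph{lexicographic transductions}. If the theory of polyregular functions carried over, then every expregular function would be a lexicographic transduction. The authors of~\cite{FLR25} suspected otherwise, and the question is recalled in~\cite[Section 1]{CLO26}. We prove the separation in a strong form (Theorem~\ref{thm:separation}). It remains true if a regular function can be applied before each loop, and if each loop can choose the significance of its digits using \mso.

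Equivalence is decidable for regular functions~\cite{Gur82}, and for copyful streaming transducers~\cite{FR17}, which can have exponential growth. The algebraic method behind the second result replaces output letters by invertible matrices. For this reason it also works when outputs are evaluated in a free group~\cite{SMK18}. We prove that no method with this feature can work for expregular functions: equivalence in a free group is undecidable, already for one loop around a rational function. Theorem~\ref{thm:groups} determines exactly which linear groups have a decidable problem. The same reduction applies to polyregular functions themselves, once they can flip coins (Theorem~\ref{thm:coins}).

\subsection{An example: triangles inside triangles}\label{sec:example}

Consider the following recursive procedure, with output alphabet $\set{\#,0,1}$.
\begin{verbatim}
    draw(j,n):
      for l in 1..n
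        for x in 0..2^l-1
          for y in 0..2^l-1
            output j copies of #
            if y < x then output 1 else output 0
            draw(j+1,n-l)
\end{verbatim}
Write $W(j,n)$ for its output. For instance, $W(j,0)$ is empty and
\[
W(1,1)=\#0\,\#0\,\#1\,\#0 .
\]
For a fixed value of $\ell$, the bits written by the outermost call form a triangle. When $\ell=2$, they are
\[
0000\quad 1000\quad 1100\quad 1110 .
\]
The \emph{triangle function} is $a^n\mapsto W(1,n)$.

This function is expregular. Each call reserves a fresh block of $\ell$ input positions, and writes the binary digits of $x$ and $y$ on top of each other in this block. The two numbers can then be compared in \mso.

The difficulty for nested loops is that all digits of $x$ are more significant than all digits of $y$. A loop that handles the block must therefore pass over it twice. A loop can make such double passes, but their locations are fixed before the loop starts, while the procedure chooses its blocks as it goes. We will see that a loop cannot be ready for blocks of all sizes at once.

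\paragraph*{Earlier work.}
Lexicographic hierarchies go back to B\'ar\'any~\cite{Bar08}, who separated their levels using words with nested, exponentially long repetitions. Our example is in that spirit, except that the nesting is unbounded. Counting the factors that straddle a boundary in a grammar, as we do in Section~\ref{sec:one-interval}, is a standard method in compression~\cite{CLL05}.

In Part III, an incorrect computation of a counter machine is detected by a factor that vanishes. This idea comes from~\cite{BDSW17,BPS18}. Products with one factor per input position are also the basis of weighted pebble automata~\cite{BGMZ14}. Expressing a disjunction by a commutator is folklore in group theory. A different undecidability result, for polyregular programs of higher-order type, is in~\cite{BFS26}.

\paragraph*{Structure of the paper.}
Part I defines the two models. Part II separates them. Part III is about the equivalence problem, and does not depend on Part II.

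\paragraph*{Future work.}
Our results stop short of the equivalence problem for outputs compared as strings. The reduction in Section~\ref{sec:groups} relies on cancellation, and we do not know if the problem is decidable for one loop around a rational function. We also do not know if one can decide whether an expregular function is lexicographic.

\part{Description of the models}

A \emph{colouring} of a word $w$ is a function $X$ from its positions to a finite set. We write $w\otimes X$ for the word in which each position carries both its letter and its colour. Rational, regular and polyregular functions are as in~\cite{Boj18}. In particular, a rational function outputs a word of bounded length for each input position, and this word is chosen by \mso{} queries about the position.

\section{Set interpretations}

\begin{definition}[Expregular function]
A \emph{set interpretation} consists of a finite set of colours, and \mso{} formulas which say, for a nonempty input word:
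\begin{enumerate}
\item which colourings are output positions;
\item how the output positions are linearly ordered;
\item which output letter labels each output position.
\end{enumerate}
The output for the empty input is given separately. A function defined in this way is called \emph{expregular}.
\end{definition}

Every polyregular function is expregular, since a tuple of positions can be coded as a colouring. We use the following facts from~\cite[Section 1]{CLO26}.

\begin{theorem}[\cite{CLO26}]\label{thm:clo}
Let $f$ be expregular.
\begin{enumerate}
\item The preimage under $f$ of a regular language is effectively regular.
\item If $h$ is a regular function, then $f\circ h$ is expregular.
\end{enumerate}
\end{theorem}

\section{Lexicographic programs}

Let $B$ be a finite, nonempty, linearly ordered set of colours. Let $\prec$ be an \mso{} formula that defines a linear order on the positions of every word. Two $B$-colourings of a word are compared by looking at the $\prec$-first position where they differ. We call this the \emph{$\prec$-lexicographic order}.

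\begin{definition}[Lexicographic program]\label{def:program}
The lexicographic programs of depth $0$ are the polyregular functions. A lexicographic program of depth $k+1$ is a function of the form
\[
u\quad\mapsto\quad\prod_X f\big(h(u)\otimes X\big),
\]
where $h$ is a regular function, $f$ is a lexicographic program of depth $k$, and $X$ ranges over the $B$-colourings of $h(u)$ in $\prec$-lexicographic order. The product is concatenation.
\end{definition}

The colourings chosen by outer loops are part of the input of an inner loop, so the order used by the inner loop can depend on them. The lexicographic transductions of~\cite{FLR25} are the special case where $h$ is always the identity, significance follows the order of the input positions, and the innermost function is a regular case distinction between constant outputs.

A \emph{partial colouring} is a colouring with an extra colour, which means ``not yet chosen''.

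\begin{lemma}\label{lem:partial}
If $f$ is expregular, then so is the function which inputs a partially coloured word $v\otimes Y$ and outputs $\prod_X f(v\otimes X)$, with $X$ ranging in $\prec$-lexicographic order over the total colourings that extend $Y$.
\end{lemma}
\begin{proof}
An output position is a pair, consisting of $X$ and an output position of $f$ on $v\otimes X$. Pairs are ordered by the first coordinate, and then by the second. All of this is definable in \mso.
\end{proof}

By induction on depth, Lemma~\ref{lem:partial} and Theorem~\ref{thm:clo} show that every lexicographic program is expregular.

\part{Separation of the models}

This part shows that the converse inclusion fails. We first state the result and the lemma behind it.

\section{The triangle function}

\begin{theorem}\label{thm:separation}
The triangle function is expregular, but it is not computed by any lexicographic program. In particular, it is not a lexicographic transduction.
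\end{theorem}

For the induction on depth we need a statement about factors of the output.

\begin{lemma}\label{lem:key}
Let $g$ be a lexicographic program and let $j,C\ge 1$. If $m$ is large enough, then there is no input $u$ with $|u|\le Cm$ such that $W(j,m)$ is a factor of $g(u)$.
\end{lemma}

The lemma is proved in Section~\ref{sec:key}. Let us first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
The negative part is the lemma for $j=C=1$.

For the positive part, observe that a position of $W(1,n)$ is identified by a nonempty stack of loop variables
\[
(\ell_1,x_1,y_1),\ldots,(\ell_j,x_j,y_j)\qquad\text{with }\ell_1+\cdots+\ell_j\le n,
\]
together with a number $i\in\set{1,\ldots,j+1}$. The values $i\le j$ stand for the copies of $\#$, and $i=j+1$ stands for the bit.

We code this as a colouring of $a^n$. A prefix of the input is divided into blocks of lengths $\ell_1,\ldots,\ell_j$. Each block stores the binary expansions of its two numbers, on two tracks. If $i\le j$, then the $i$-th block is flagged. The label is $\#$ if there is a flag, and otherwise it is determined by comparing the two tracks of the last block.

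Output positions are ordered lexicographically by their stacks, with a proper prefix coming first, and then by $i$. The first block on which two stacks differ begins at the same input position in both colourings. Hence its lengths and its numbers can be compared in \mso.
\end{proof}

\section{Loops cannot draw the triangles}\label{sec:key}

In this section we prove Lemma~\ref{lem:key}. The plan is to cut the execution of the outermost loop into intervals of time, in which the loop never goes back over a long part of the input. Section~\ref{sec:few-intervals} shows that, for a well chosen meaning of ``long'', few intervals are needed. Section~\ref{sec:one-interval} shows that one interval cannot draw a large triangle, so one of the recursive calls must be left entirely to the following intervals. After all intervals have been used, a large recursive call remains for the body of the loop.

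\paragraph*{Some notation.}
Consider a word $v$ of length $N$, whose positions in the order $\prec$ are
\[
z_1\prec z_2\prec\cdots\prec z_N .
\]
We call the numbers $0,\ldots,N$ \emph{times}. The colour of $z_t$ is chosen at time $t$. For times $t_1\le t\le t_2$, define two intervals of positions in $v$:
\begin{itemize}
\item the \emph{past} is the least interval that contains $z_{t_1+1},\ldots,z_t$;
\item the \emph{future} is the least interval that contains $z_{t+1},\ldots,z_{t_2}$.
\end{itemize}
The \emph{width} of the time interval $(t_1,t_2]$ is the maximum, over all such $t$, of the number of positions that are in both the past and the future. A time interval with one element has width $0$. Shrinking a time interval does not increase its width.

\subsection{Few intervals suffice}\label{sec:few-intervals}

Write $b(s)$ for the least number of time intervals of width at most $s$ into which $(0,N]$ can be partitioned.

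\begin{lemma}\label{lem:scale}
For every formula $\prec$, every $C\ge 1$ and every $\varepsilon\in(0,1)$, there is some $\delta>0$ with the following property. If $m$ is large enough and $|v|\le Cm$, then there is an integer $s\ge\delta m$ with
\[
b(s)\cdot s\le\varepsilon m .
\]
\end{lemma}
\begin{proof}
Consider the \emph{walk} which goes from $z_1$ to $z_2$, then to $z_3$, and so on, moving by one position in each step. A \emph{cut} is a gap between two neighbouring positions of $v$. Each step crosses exactly one cut.

\begin{sublemma}
There is a constant $\kappa\ge 1$, depending only on $\prec$, such that the walk crosses each cut at most $\kappa$ times.
\end{sublemma}
\begin{proof}
The successor relation of $\prec$ is definable in \mso. Therefore it is recognised by a deterministic automaton, which reads the word with the two positions marked. Suppose that two successor pairs $(z,y)$ and $(z',y')$ cross a cut from left to right, and give the same state at the cut. Then $(z,y')$ is also accepted, and hence the two pairs are equal. The same argument applies to the other direction. We can take $\kappa$ to be twice the number of states.
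\end{proof}

It follows that the walk has at most $\kappa Cm$ steps. Define a \emph{return} to be a pair of distinct steps that cross the same cut. Its \emph{duration} is the difference between the numbers of these steps. There are at most $\kappa^2Cm$ returns. We show that every bad value of $s$ needs many returns whose duration is proportional to $s$. Put $D=8\kappa C/\varepsilon$.

\begin{sublemma}\label{sub:returns}
Suppose that $1\le s\le\varepsilon m/2$ and $b(s)\cdot s>\varepsilon m$. Then there are more than $\varepsilon m/16$ returns with duration in $(s/2,Ds]$.
\end{sublemma}
\begin{proof}
Partition the times greedily, always taking the longest next interval of width at most $s$. This gives at least $b(s)>2$ intervals. Each of them, except for the last one, gets width greater than $s$ when it is extended by one time. By keeping every second extended interval, we obtain
\[
r\ \ge\ \frac{b(s)-1}{2}\ \ge\ \frac{b(s)}4\ >\ \frac{\varepsilon m}{4s}
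\]
disjoint time intervals of width greater than $s$.

To a time interval $(t_1,t_2]$ associate the part of the walk from $z_{t_1+1}$ to $z_{t_2}$. The $r$ parts obtained in this way have no steps in common. Therefore at least half of them have at most $2\kappa Cm/r\le Ds$ steps.

Consider one of these short parts, and a time $t$ that witnesses its width. At least $s$ cuts lie inside both the past and the future. Each such cut is crossed by this part of the walk before the moment when the colour of $z_t$ is chosen, and again after that moment. This gives a return. Different cuts are crossed by different steps, so for at most $\lfloor s/2\rfloor$ of the cuts the earlier step is among the last $\lfloor s/2\rfloor$ steps before that moment. The remaining cuts give at least $s/2$ returns with duration in $(s/2,Ds]$.

Altogether, there are at least $(r/2)(s/2)>\varepsilon m/16$ such returns.
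\end{proof}

Choose integers $K\ge 2D$ and $S>16\kappa^2C/\varepsilon$, and consider the numbers
\[
s_i=K^i\cdot\lfloor\varepsilon m/K^S\rfloor\qquad\text{for }i\in\set{0,\ldots,S-1}.
\]
Put $\delta=\varepsilon/(2K^S)$. For large $m$, all of these numbers are positive and lie between $\delta m$ and $\varepsilon m/2$. The ranges $(s_i/2,Ds_i]$ are pairwise disjoint. If every $s_i$ satisfied $b(s_i)\cdot s_i>\varepsilon m$, then Sublemma~\ref{sub:returns} would give more than $S\varepsilon m/16>\kappa^2Cm$ returns. This is impossible.
\end{proof}

\subsection{One interval}\label{sec:one-interval}

Fix a loop as in Definition~\ref{def:program}, with body $f$, running over the colourings of $v$. We identify a word $Y\in B^t$ with the partial colouring that assigns its letters to $z_1,\ldots,z_t$. Write $[Y]$ for the output produced for all colourings that extend $Y$. Thus $[Y]$ is the entire output of the loop when $Y$ is empty, and it is $f(v\otimes Y)$ when $|Y|=N$. For $|Y|<N$ we have
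\[
[Y]=\prod_{c\in B}[Yc].
\]

\begin{lemma}\label{lem:step}
For every $j\ge1$ there is a constant $A_j$, depending only on $j$ and the loop, with the following property. Suppose that:
\begin{enumerate}
\item $W(j,r)$ is a factor of $[Y]$, where $Y\in B^{t_1}$;
\item the time interval $(t_1,t_2]$ has width at most $s$;
\item $1\le\ell\le r$ and $2^\ell-2>A_j\cdot N\cdot|B|^s$.
\end{enumerate}
Then $W(j+1,r-\ell)$ is a factor of $[YZ]$ for some $Z\in B^{t_2-t_1}$.
\end{lemma}
\begin{proof}
Call the words $[YZ]$ with $Z\in B^{t_2-t_1}$ \emph{pieces}. Their concatenation is $[Y]$.

In the occurrence of $W(j,r)$, consider the part that is produced for the given value of $\ell$. The outermost call writes $4^\ell$ bits in this part, which we call \emph{marks}. With $L=2^\ell$, the marks spell the word
\begin{equation}\label{eq:triangle}
\prod_{x=0}^{L-1}1^x0^{L-x}.
\end{equation}
There is a copy of $W(j+1,r-\ell)$ between any two consecutive marks. Hence we are done if some piece contains two marks. Suppose that no piece does. We will find a word which has many different runs of ones, but also has a small grammar.

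\paragraph*{Reading the marks.}
Define the \emph{reader} to be the following sequential transducer. Its state, in $\set{0,\ldots,j+1}$, counts consecutive letters $\#$ up to the threshold $j+1$. On reading a bit, it outputs that bit if the state is $j$, and in any case it moves to state $0$.

The \emph{summary} of a word, for a given entering state, is the output of the reader on that word if this output has length at most one. Otherwise it is a fresh letter $\bot$. The \emph{profile} of a word gives the summary and the exiting state for each entering state. There are finitely many profiles, and the words with a given profile form a regular language. By Lemma~\ref{lem:partial} and Theorem~\ref{thm:clo}, there is a homomorphism $\mu$ from partially coloured words to a finite monoid $M$, such that $\mu(v\otimes Y')$ determines the profile of $[Y']$ for every $Y'$. This homomorphism depends only on $j$ and the loop.

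Run the reader on $[Y]$, starting in state $0$, and replace each piece by its summary. Call the resulting word $T$. Consider the pieces from the one with the second mark to the one with the penultimate mark. They lie strictly between the first mark and the last mark. In this region the reader outputs exactly the marks, because all other bits are preceded by more than $j$ letters $\#$. Each piece has at most one mark, so $T$ contains the word~\eqref{eq:triangle} without its first and last letters. In particular,
\begin{equation}\label{eq:runs}
01^x0\text{ is a factor of }T\text{ for every }x\in\set{1,\ldots,L-2}.
\end{equation}

\paragraph*{A small grammar.}
Let $t_1\le t\le t_2$, let $Z\in B^{t-t_1}$, and let $p$ be a state of the reader. Define $T(Z,p)$ in the same way as $T$, but using only the pieces of $[YZ]$ and starting in state $p$. Call these the words of \emph{level} $t$. The word $T$ has level $t_1$. Words of level $t_2$ have length at most one. Every word of level $t<t_2$ is a concatenation of $|B|$ words of level $t+1$.

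\begin{sublemma}
There are at most $(j+2)\cdot|M|^2\cdot|B|^s$ distinct words of each level.
\end{sublemma}
\begin{proof}
Fix a level $t$. All positions coloured by $Z$ are in the past, and all positions coloured at times in $(t,t_2]$ are in the future. The positions that are in the past but not in the future form at most two intervals. Record the following information about $Z$:
\begin{enumerate}
\item the values of $\mu$ on these intervals of $v\otimes YZ$;
\item the colours that $Z$ gives to positions in both the past and the future.
\end{enumerate}
There are at most $|M|^2|B|^s$ possible records. For every $Z'\in B^{t_2-t}$, the record and $Z'$ determine $\mu(v\otimes YZZ')$, and hence the profile of the piece $[YZZ']$. Therefore the record and $p$ determine $T(Z,p)$.
\end{proof}

For each level $t<t_2$ and each word of that level, fix one decomposition into $|B|$ words of the next level. Take a factor from~\eqref{eq:runs}, and the greatest level at which some word contains it. This level is below $t_2$, since the factor has at least three letters. The factor must straddle a boundary in the decomposition of that word.

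A given boundary is straddled by at most one factor of the form $01^x0$ with $x\ge1$. Indeed, one of the two letters next to the boundary must belong to the run of ones, and this determines the run. Counting boundaries gives
\[
L-2\ \le\ N\cdot|B|\cdot(j+2)\cdot|M|^2\cdot|B|^s .
\]
This contradicts assumption 3, for $A_j=|B|\cdot(j+2)\cdot|M|^2$.
\end{proof}

\subsection{Many intervals}

We now combine the two lemmas. The order in which the constants are chosen matters: the number of intervals is bounded by Lemma~\ref{lem:scale} without any reference to the constants $A_j$.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Induction on the depth of $g$, for all $j$ and $C$ simultaneously. In depth $0$, the output length is polynomial in $m$, while $W(j,m)$ has length at least $4^m$.

For the induction step, let $g(u)=\prod_X f(h(u)\otimes X)$. Suppose that $|u|\le Cm$ and that $W(j,m)$ is a factor of $g(u)$. Put $v=h(u)$. Regular functions have linear growth, so $N=|v|\le C'm$ for some constant $C'\ge1$.

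Put $\lambda=2|B|$ and $\varepsilon=1/(2\lambda)$. For large $m$, Lemma~\ref{lem:scale} gives some $s\ge\delta m$, and a partition of the times into $b$ intervals of width at most $s$, such that $bs\le\varepsilon m$. Put $\ell=\lambda s$. Then
\[
b\le\varepsilon/\delta,\qquad b\ell\le m/2,\qquad \ell\ge\lambda\delta m,\qquad |B|^s\le2^{\ell/2}.
\]
The bound $J=\lfloor\varepsilon/\delta\rfloor$ on $b$ does not depend on $m$ or $u$. Consequently, if $m$ is large enough, then
\[
2^\ell-2>A_{j'}\cdot N\cdot|B|^s\qquad\text{for all }j'\in\set{j,\ldots,j+J}.
\]

Apply Lemma~\ref{lem:step} to the $b$ intervals, one after another, starting with the empty partial colouring. The requirement $\ell\le r$ holds each time, because $b\ell\le m/2$. At the end we obtain a total colouring $X$ such that
\[
W(j+b,m')\text{ is a factor of }f(v\otimes X),\qquad\text{where }m'=m-b\ell\ge m/2 .
\]
The input $v\otimes X$ has length at most $2C'm'$, and $j+b$ belongs to a finite set that does not depend on $m$. For large $m$, this contradicts the induction assumption for $f$.
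\end{proof}

\section{Infinite words}

An $\omega$-word is \emph{automatic} if its positions can be represented by a regular language, so that the order and the labels are recognised by synchronous automata. If $g$ is expregular and the word
\begin{equation}\label{eq:omega}
g(a)\,g(a^2)\,g(a^3)\cdots
\end{equation}
is infinite, then it is automatic. Its positions are represented by colourings, and a position of $g(a^n)$ has a representation of length $n$.

In B\'ar\'any's $k$-lexicographic words~\cite{Bar08}, the representations have $k$ tracks. They are ordered by length, and then lexicographically on each track in turn. All of these words have the form~\eqref{eq:omega} for a lexicographic program $g$.

\begin{corollary}
The automatic $\omega$-word $\Omega=W(1,1)\,W(1,2)\,W(1,3)\cdots$ is not of the form~\eqref{eq:omega} for any lexicographic program $g$. In particular, it is not $k$-lexicographic for any $k$.
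\end{corollary}
\begin{proof}
Suppose that it is, and represent its positions using a set interpretation for $g$. In an infinite regular language, the number of words of length at most $t$ is either $2^{\Theta(t)}$, or $\Theta(t^e)$ for some integer $e\ge1$, see~\cite{SYZS92}. We apply this to the language of all positions.

Suppose that its growth is exponential. The prefix of $\Omega$ that ends with $W(1,m)$ has length $2^{O(m)}$, so it is covered by the words $g(a^n)$ with $n=O(m)$. The word $W(1,m)$ contains $4^{\lceil m/2\rceil}$ disjoint copies of $W(2,\lfloor m/2\rfloor)$. For large $m$, one of these copies lies inside a single $g(a^n)$. This contradicts Lemma~\ref{lem:key}.

Suppose that its growth is polynomial. For $j\in\set{1,2}$, consider the bits that are preceded by exactly $j$ letters $\#$. They are definable in first-order logic over $\Omega$, so their representations form an infinite regular language. Their number $c_j(t)$ in the prefix $g(a)\cdots g(a^t)$ is therefore $\Theta(t^{e_j})$, for some integer $e_j\ge1$. On the other hand, the numbers of these bits in $W(1,m)$ are, respectively,
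\[
\sum_{\ell\le m}4^\ell=\Theta(4^m)\qquad\text{and}\qquad\sum_{\ell_1+\ell_2\le m}4^{\ell_1+\ell_2}=\Theta(m4^m).
\]
Hence $c_2(t)=\Theta(c_1(t)\log c_1(t))=\Theta(t^{e_1}\log t)$, a contradiction.
\end{proof}

\part{Algorithms}

This part is about the equivalence problem. Both undecidability results start from the problem in Section~\ref{sec:counters}, which asks whether many numbers can be nonzero at the same time.

\section{Avoiding zero}\label{sec:counters}

Let $\pi(x,y)$ and $\nu(x,y)$ be \mso{} formulas. For a position $x$ in a word $w$, define
\[
p_x=|\set{y:w\models\pi(x,y)}|,\qquad q_x=|\set{y:w\models\nu(x,y)}|,\qquad d_x=p_x-q_x .
\]
Say that $w$ \emph{avoids zero} if it is nonempty and $d_x\ne0$ for all of its positions $x$.

\begin{lemma}\label{lem:avoid}
It is undecidable, given $\pi$ and $\nu$, whether some word avoids zero.
\end{lemma}
\begin{proof}
Consider a machine with two counters over $\mathbb N$, which has increments, decrements and zero tests. It is undecidable whether there is a nonempty run from the initial state to the final state that begins and ends with both counters zero~\cite{Min67}.

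Take a sequence of transitions that is consistent with the control states. For a counter $i$, define an \emph{$i$-segment} to be a maximal factor without zero tests of $i$. Count increments of $i$ as $1$ and decrements of $i$ as $-1$. The sequence is a run of the required kind if and only if, for both counters and in every segment, all prefixes have sum at least $0$ and the total sum is $0$. Equivalently, all prefixes have sum at least $0$ and all suffixes have sum at most $0$. The sums change by at most one at a time, so this is the same as
\begin{equation}\label{eq:tests}
1+(\text{sum of the prefix})\ne0\qquad\text{and}\qquad1-(\text{sum of the suffix})\ne0
\end{equation}
for all prefixes and suffixes of segments.

Each transition in the sequence is responsible for four of these tests. For each counter, it tests the prefix that ends in it and the suffix that begins in it. If the transition is a zero test of that counter, we use the empty prefix and suffix.

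Code the sequence by writing each transition four times, with one copy for each test. The formulas $\pi$ and $\nu$ select the positive and the negative terms of the corresponding expression in~\eqref{eq:tests}. An increment or decrement is represented by its first copy, and the constant $1$ by the fourth copy of the current transition. The codes of nonempty sequences consistent with the control states form a regular language. Outside this language we make both formulas false. The words that avoid zero are then exactly the codes of the required runs.
\end{proof}

\section{Outputs in a group}\label{sec:groups}

Fix a group $G$ with a finite generating set $\Gamma$ that is closed under inverses. Two functions with output alphabet $\Gamma$ are \emph{equivalent in $G$} if, for every input, their outputs have the same value in $G$.

\begin{theorem}\label{thm:groups}
Let $G$ be a finitely generated group which is linear over some field, or, more generally, which is virtually solvable or has a free subgroup of rank two.
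\begin{enumerate}
\item If $G$ is virtually nilpotent, then equivalence in $G$ is decidable for expregular functions.
\item Otherwise it is undecidable. This holds even if one function is constant and the other is a single left-to-right lexicographic loop around a rational function.
\end{enumerate}
\end{theorem}

The first assumption is a special case of the second one by the Tits alternative~\cite{Tit72}.

\subsection{The undecidable case}

Write $[g,h]=ghg^{-1}h^{-1}$. Call a pair of elements $\alpha,\beta\in G$ \emph{persistent} if
\[
[\cdots[[\beta,\alpha^{e_1}],\alpha^{e_2}],\ldots,\alpha^{e_n}]\ne1
\]
for all nonzero integers $e_1,\ldots,e_n$.

\begin{lemma}
In case 2 of Theorem~\ref{thm:groups}, there is a persistent pair.
\end{lemma}
\begin{proof}
Consider first a group of affine maps of a field. Let $\alpha$ be $z\mapsto\lambda z+c$, where $\lambda$ is not a root of unity, and let $\beta$ be the translation by some $\tau\ne0$. Then $[\beta,\alpha^e]$ is the translation by $(1-\lambda^e)\tau$. Hence the pair is persistent.

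Preimages of a persistent pair under a homomorphism are also persistent. It is therefore enough to map some subgroup of $G$ onto an affine group that contains such a pair. A free subgroup of rank two maps onto the group generated by $z\mapsto2z$ and $z\mapsto z+1$.

For virtually solvable $G$, we use a theorem of Groves~\cite{Gro78}, in the form given in~\cite{Bre07}: if a finitely generated solvable group is not virtually nilpotent, then some subgroup of finite index has a homomorphism to the affine group of a field, whose image is not virtually nilpotent. This image is not abelian, so it contains a nontrivial translation, namely a commutator. It is also finitely generated. If all of its multipliers $\lambda$ were roots of unity, they would form a finite group, and the translations would be an abelian subgroup of finite index. Hence some multiplier is not a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}, case 2]
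Fix a persistent pair, and fix words over $\Gamma$ for $\alpha^{\pm1}$ and $\beta^{\pm1}$. We reduce from Lemma~\ref{lem:avoid}. Consider an input $w$ of length $n\ge1$.

For a position $x$, let $D_x^+$ be the word obtained by going through the positions $y$ from left to right, writing $\alpha$ if $\pi(x,y)$ holds, and $\alpha^{-1}$ if $\nu(x,y)$ holds. Define $D_x^-$ in the same way, with $\alpha$ and $\alpha^{-1}$ exchanged. The values of these words in $G$ are $\alpha^{d_x}$ and $\alpha^{-d_x}$. Define $U_{n+1}^{\pm}=\beta^{\pm1}$ and
\begin{equation}\label{eq:commutator}
U_x^+=U_{x+1}^+\,D_x^+\,U_{x+1}^-\,D_x^-,\qquad
U_x^-=D_x^+\,U_{x+1}^+\,D_x^-\,U_{x+1}^- .
\end{equation}
By downward induction on $x$, the values of $U_x^+$ and $U_x^-$ are inverse to each other, and the value of $U_x^+$ is $[U_{x+1}^+,\alpha^{d_x}]$. If some $d_x$ is zero, then $U_x^+$ has value $1$, and therefore so does $U_1^+$. If no $d_x$ is zero, then $U_1^+$ does not have value $1$, by persistence.

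Consider the function which maps a nonempty word $w$ to $U_1^+$, and maps the empty word to itself. It is equivalent in $G$ to the function with empty output if and only if no word avoids zero.

It remains to compute this function by one loop. The colours are $\set{1,2,3,4}$. A colouring describes a path in the unfolding of~\eqref{eq:commutator}, starting in $U_1^+$: the colour of position $x$ selects one of the four factors of the current word $U_x^\pm$. The body of the loop behaves as follows.
\begin{enumerate}
\item If the path reaches $U_{n+1}^\pm$, it outputs $\beta^{\pm1}$.
\item If the path stops in $D_x^\pm$, and all positions after $x$ have colour $1$, it outputs $D_x^\pm$.
\item Otherwise it outputs nothing.
\end{enumerate}
The path can be followed by a finite automaton. Therefore each position $y$ contributes a word of bounded length that is chosen by \mso{} queries, which means that the body is rational. The lexicographic order lists the leaves of the unfolding from left to right, so the loop outputs $U_1^+$.
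\end{proof}

\subsection{The decidable case}

\begin{proof}[Proof of Theorem~\ref{thm:groups}, case 1]
A finitely generated virtually nilpotent group has a normal subgroup $H$ of finite index that embeds into the upper unitriangular integer matrices of some dimension $m$, see~\cite{Seg83}. We identify $H$ with this group of matrices.

Choose coset representatives for $H$, including $1$, and use them as states of an automaton with initial state $1$. On reading $\gamma\in\Gamma$ in state $\tau$, the automaton moves to the representative $\tau'$ of $\tau\gamma$, and emits the matrix $\tau\gamma\tau'^{-1}\in H$. The value of a word in $G$ is the product of the emitted matrices, followed by the last state. Two words have the same value if and only if they give the same last state and the same product of matrices.

Let $f$ be expregular. By Theorem~\ref{thm:clo}, the inputs $w$ for which $f(w)$ gives a particular last state form an effectively regular language. We can therefore check if two functions always agree on the last state.

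The function which maps $w\otimes X$ to the prefix of $f(w)$ before the output position $X$ is also expregular. Hence, again by Theorem~\ref{thm:clo}, the matrix emitted at $X$ is effectively definable in \mso. Write this matrix as $I+E_X$. Every product of $m$ strictly upper triangular matrices is zero, so the product of all emitted matrices is
\[
\sum_{k<m}\ \sum_{X_1<\cdots<X_k}E_{X_1}\cdots E_{X_k}.
\]
Each entry of this matrix is an integer linear combination of numbers of the form ``the number of tuples of colourings of $w$ that satisfy a given \mso{} formula''. Such a number is the number of accepting runs of a nondeterministic automaton: take a deterministic automaton for the formula and forget the colours.

Thus each entry is computed by a weighted automaton over $\mathbb Q$. Equivalence of weighted automata over a computable field is decidable~\cite{Sch61}. The empty input is checked separately.
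\end{proof}

\section{Coin flips}

A loop over all colourings can also be read as a random choice of one colouring. Define a \emph{randomised polyregular function} to be a polyregular function $f$ with input alphabet $\Sigma\times\set{0,1}$. It maps a word $w\in\Sigma^*$ to the distribution of $f(w\otimes X)$, where $X$ is a uniformly random colouring by $\set{0,1}$. Two such functions are \emph{equivalent} if they give the same distribution for every $w$. As in~\cite{Boj18}, we count the head of a transducer as one of its pebbles.

\begin{theorem}\label{thm:coins}
For randomised polyregular functions with one output letter, equivalence is decidable for transducers with one pebble, and undecidable for transducers with two pebbles.
\end{theorem}
\begin{proof}
With one output letter, the distribution is described by the polynomial
\[
P_f(w)=\sum_X t^{|f(w\otimes X)|}.
\]

A transducer with one pebble is an \mso{} transduction~\cite{EH01}. Its output length is therefore a sum of bounded, \mso{} definable contributions of the input positions, and this sum can be computed along the run of an unambiguous automaton. Give weight $t^c$ to a transition that contributes $c$, and forget the colours. The result is a weighted automaton over $\mathbb Q(t)$ that computes $P_f$ on nonempty words. Its equivalence problem is decidable~\cite{Sch61}.

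For two pebbles, we reduce from Lemma~\ref{lem:avoid}. The first pebble visits the positions $x$ from left to right. At $x$, the second pebble outputs $2p_x$ letters if the coin at $x$ is $1$, and $2q_x$ letters otherwise. This is possible because both are rational functions of the input with $x$ marked. At the end, the transducer $f$ outputs one more letter if the number of coins equal to $1$ is odd. The transducer $g$ is the same, except that it outputs the extra letter if this number is even. Both have empty output on the empty input.

For a nonempty input $w$, expanding the product below gives
\[
P_f(w)-P_g(w)=(1-t)\prod_x\big(t^{2q_x}-t^{2p_x}\big).
\]
This polynomial is nonzero if and only if $w$ avoids zero. Hence $f$ and $g$ are equivalent if and only if no word avoids zero.
\end{proof}

\end{document}
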